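\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\dvol}{d\mathrm{vol}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Prescribing the Laplace spectrum in a K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a K\"ahler version of Colin de Verdi\`ere's theorem on the
prescription of eigenvalues. On a compact K\"ahler manifold of complex
dimension at least two, every list of $N$ sufficiently small positive numbers,
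with arbitrary repetitions, is the beginning of the positive spectrum of a
K\"ahler metric in a given class. For lists without repetitions we find the
optimal size condition.
\end{abstract}

\subjclass[2020]{Primary 58J50; Secondary 32Q15, 35P15, 53C55}
\maketitle

\section{Introduction}

A basic question of spectral geometry is to decide which numbers can be the
first eigenvalues of a geometric operator. For the Laplacian on a closed
connected manifold of dimension at least three, Colin de Verdi\`ere
\cite{CdV1} proved that there is no restriction: every finite list of positive
numbers, with any multiplicities, occurs for some Riemannian metric. Lohkamp
\cite{Lo} showed that the volume can be prescribed as well. Results of the
same kind are known for differential forms \cite{Gu,Ja}, for the Dirac
operator \cite{Da} and for the Dirichlet problem \cite{HW}. On a surface, on
the contrary, the multiplicity of each eigenvalue is bounded in terms of its
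rank and of the genus \cite{Ch}.

We study this question for the K\"ahler metrics of a fixed compact complex
manifold, within a fixed K\"ahler class. The work done in this setting
concerns mostly upper bounds. Bourguignon, Li and Yau \cite{BLY} bounded the
first eigenvalue on projective manifolds, Kokarev \cite{Ko} the higher ones,
and Yuan \cite{Yu} has recently shown that each eigenvalue is bounded on every
K\"ahler class. Extremal metrics are studied in \cite{AJK}, and the sequence
of suprema in \cite{KS}, on the model of the conformal spectrum of \cite{CE}.
To our knowledge it was not known which lists occur below these bounds, nor
whether the multiplicity of $\lambda_1$ is bounded among the K\"ahler metrics
of $\PP^2$, as it is on $\PP^1$.

The Riemannian constructions rely on thin tubes and on conformal factors, and
both destroy the K\"ahler condition. We use two other degenerations. The first
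one is the collapse of a bubble. Takahashi \cite{Ta} for functions, and Ann\'e
and Takahashi \cite{AT} for forms, proved that a summand which is shrunk to a
point leaves no trace on the positive spectrum. We follow the same scheme of
cut-off and compactness. Our bubble, however, has a neck which lengthens while
it shrinks, so that exactly one of its eigenvalues survives, as for a Cheeger
dumbbell.

Such bubbles interact through the resolvent kernel of the ambient metric, and
the interaction splits multiple eigenvalues. The main point of the paper is to
make this kernel vanish at all the pairs taken from an arbitrarily large set
of points. For this we use a second degeneration, an algebraic one, built on a
configuration of lines.

\subsection{The results}
Throughout, $X$ is a compact connected K\"ahler manifold of complex dimension
$n\geq2$. For a K\"ahler form $\omega$ we denote by
$0=\lambda_0(\omega)<\lambda_1(\omega)\leq\lambda_2(\omega)\leq\cdots$ the
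eigenvalues of the Riemannian Laplacian on functions, repeated according to
multiplicity.

\begin{theo}\label{A}
Let $\omega_0$ be a K\"ahler form on $X$, let $U\subset X$ be a nonempty open
set and let $N\geq1$. There is a constant $c_0>0$ such that, for every list
\[
0<a_1\leq a_2\leq\dots\leq a_N\leq c_0,
\]
there is a K\"ahler form $\omega=\omega_0+dd^c\psi$, with
$\psi\in C_c^\infty(U)$, which satisfies
\[
\lambda_k(\omega)=a_k\quad(1\leq k\leq N),\qquad \lambda_{N+1}(\omega)>2c_0.
\]
\end{theo}

A size condition is necessary. Indeed the supremum $\Lambda_1(\alpha)$ of
$\lambda_1$ over a K\"ahler class $\alpha$ is finite \cite{BLY,Yu}. When there
are no repetitions, this supremum is the exact threshold.

\begin{theo}\label{B}
Let $\alpha$ be a K\"ahler class and let $0<a_1<\dots<a_N<\Lambda_1(\alpha)$.
There is a K\"ahler form $\omega\in\alpha$ with $\lambda_k(\omega)=a_k$ for
$1\leq k\leq N$ and $\lambda_{N+1}(\omega)>a_N$.
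\end{theo}

As in \cite{CdV1,CdV2}, exact values are obtained from approximate ones by a
topological argument. Let $J$ be a finite set. We say that a continuous
function on the cube $[-1,1]^J$ \emph{changes sign in the direction} $j\in J$
if it is positive on one of the two faces $t_j=\pm1$ and negative on the
other. By the Poincar\'e--Miranda theorem, if $f_j$ changes sign in the
direction $j$ for each $j\in J$, then the $f_j$ have a common zero.

The multiplicities in Theorem \ref{A} come from the following statement. By
the Green function of a metric on $\C^n$ which is Euclidean at infinity, we
mean the fundamental solution of the Laplacian which tends to $0$ at infinity.

\begin{prop}\label{C}
Let $m\geq2$ and let $J$ be the set of pairs $\{i,j\}\subset\{1,\dots,m\}$,
$i\neq j$. There are a number $g>0$, distinct points $q_1,\dots,q_m$ of the
unit ball of $\C^n$, and a continuous family of K\"ahler forms
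\[
\omega_t=\omega_E+dd^c\psi_t,\qquad t\in[-1,1]^J,
\]
where $\omega_E$ is the Euclidean form and $\psi_t$ is supported in the unit
ball, with the following properties. Near each $q_i$ the form $\omega_t$ is
flat and independent of $t$. If $G_t$ is its Green function, then
$G_t(q_i,q_j)-g$ changes sign in the direction $\{i,j\}$.
\end{prop}

Thus, for some $t$, the Green function takes the same value on all the pairs.
For the Euclidean metric this is impossible as soon as $m>2n+1$.

\begin{rem}
Our constant $c_0$ depends on $N$. We do not know whether it can be chosen
independently of $N$.
\end{rem}

\subsection{Applications}
Since $\lambda_k(\eps\omega)=\eps^{-1}\lambda_k(\omega)$, Theorem \ref{A}
gives at once the K\"ahler form of the theorem of \cite{CdV1}.

\begin{coro}\label{D}
Let $\alpha$ be a K\"ahler class on $X$ and let $0<a_1\leq\dots\leq a_N$ be
arbitrary. For every small $\eps>0$, the class $\eps\alpha$ contains a
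K\"ahler form whose first $N$ positive eigenvalues are $a_1,\dots,a_N$. Every
positive integer is the multiplicity of $\lambda_1$ for some K\"ahler form in
$\alpha$.
\end{coro}

This fails for $n=1$, by \cite{Ch}. Our construction is stable under
perturbation, so that the metric can also be taken algebraic. Let
$\omega_{FS}\in c_1(\mathcal O(1))$ be the Fubini--Study form.

\begin{coro}\label{E}
Let $\mathcal L$ be an ample line bundle on $X$, and let $a_1,\dots,a_N$ be a
list allowed by Theorem \ref{A} or Theorem \ref{B} in the class
$c_1(\mathcal L)$. For every large integer $d$, there is a basis of
$H^0(X,\mathcal L^d)$ such that the associated projective embedding $\Phi$
satisfies
\[
\lambda_k(\Phi^*\omega_{FS})=a_k/d\quad(1\leq k\leq N),\qquad
\lambda_{N+1}(\Phi^*\omega_{FS})>a_N/d.
\]
\end{coro}

Sections \ref{s:metrics} to \ref{s:insert} deal with the bubbles. Proposition
\ref{C} is proved in Section \ref{s:green}, and the theorems in Section
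\ref{s:end}.

\section{Choice of the metrics}\label{s:metrics}

\subsection{Conventions}
We put $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$, so that
$dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\omega_E=\pi\,dd^c|z|^2$. With
$K_n=4\pi/(n-1)!$ we have $\dvol=\omega^n/n!$ and
\begin{equation}\label{ident}
\begin{split}
|\nabla u|^2\,\dvol&=K_n\,du\wedge d^cu\wedge\omega^{n-1},\\
(\Delta u)\,\dvol&=-K_n\,dd^cu\wedge\omega^{n-1}.
\end{split}
\end{equation}
We write $\langle\,,\rangle$ and $\|\ \|$ for the $L^2$ product and norm,
$\E(u,v)=\int\nabla u\cdot\nabla v$, $\E(u)=\E(u,u)$ and
$\|u\|_1^2=\E(u)+\|u\|^2$. Orthogonality refers to $L^2$. The kernel of
$(\Delta-\mu)^{-1}$ is denoted by $R_\mu$. Families of forms are continuous
for the $C^\infty$ topology. A form is \emph{flat} near a point if it has
constant coefficients in some holomorphic coordinates there.

\begin{lem}\label{flat}
Let $\Omega$ be a K\"ahler form, and fix holomorphic coordinates centred at a
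point $p$. There is a function $\psi$, supported arbitrarily close to $p$ and
with $dd^c\psi$ arbitrarily small in $C^0$, such that $\Omega+dd^c\psi$ has
constant coefficients near $p$.
\end{lem}

\begin{proof}
A local potential of $\Omega$ is the sum of a pluriharmonic polynomial, a
Hermitian form and a smooth function $\psi_0=O(|z|^3)$. Take
$\psi=-\chi(z/r)\psi_0$, where $\chi$ is a cut-off function equal to $1$ near
$0$. Then $dd^c\psi=O(r)$.
\end{proof}

\subsection{The bubble}
Let $\tau=\log|z|^2$ on $\C^n$. Fix a smooth function $\chi(\tau)$, equal to
$1$ for $\tau\leq0$ and to $0$ for $\tau\geq1$, with $-2\leq\chi'\leq0$. For
$h\geq1$ put
\[
x(\tau)=\pi e^\tau+\frac{\chi(\tau)}{1+e^{-\tau-h}}.
\]
Let $\Phi_h$ be the primitive of $x$ which equals $\pi e^\tau$ for
$\tau\geq1$, and let
\[
\varpi_h=dd^c\Phi_h(\tau)=x'\,d\tau\wedge d^c\tau+x\,dd^c\tau .
\]
We have $x>0$ and $x'>0$. For $\tau\leq 0$ the potential is, up to a constant,
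$\pi|z|^2+\log(1+e^h|z|^2)$. So $\varpi_h$ is a K\"ahler form on $\C^n$, and
it differs from $\omega_E$ by the $dd^c$ of a function supported in
$\{\tau\leq1\}$. For large $h$ it looks like a projective space attached to
$\C^n$ by the neck $-h\leq\tau\leq0$.

If $d\sigma$ is the invariant probability measure of the sphere, then
\begin{equation}\label{radial}
\dvol=\frac1{n!}\,d(x^n)\,d\sigma,\qquad
\E(u)=K_n\int u'(\tau)^2x^{n-1}\,d\tau\quad\text{for $u$ radial}.
\end{equation}
We put $W=\{\tau<2\}$. Its volume does not depend on $h$.

\section{The small eigenvalue of the bubble}

\begin{lem}\label{bubble}
The second Dirichlet eigenvalue of $(W,\varpi_h)$ is bounded from below by a
positive constant independent of $h$. The first one satisfies
$\nu(h)\sim4\pi n/h$ as $h\to\infty$.
\end{lem}

\begin{proof}
The decomposition of a function into its spherical mean and a remainder is
orthogonal both for $L^2$ and for $\E$. Since $x$ and $x'$ are uniformly
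bounded on $W$, the metrics of the spheres are bounded by a fixed multiple of
the round metric. Hence $\|v\|^2\leq C\E(v)$ if $v$ has zero spherical means.

Let now $v$ be radial, with $v(-h)=v(2)=0$. On $[-h,2]$ we have $x\geq1/2$, so
that, by Cauchy--Schwarz,
\[
v(\tau)^2\leq C\E(v)\min(\tau+h,\,2-\tau),\qquad
(x^n)'\leq C(e^\tau+e^{-\tau-h}).
\]
On $(-\infty,-h]$ we have $x\geq e^{\tau+h}/2$, so that
\[
v(\tau)^2\leq C\E(v)\,e^{-(n-1)(\tau+h)},\qquad (x^n)'\leq Ce^{n(\tau+h)}.
\]
Integrating, we find again
\begin{equation}\label{poinc}
\|v\|^2\leq C\E(v).
\end{equation}
So \eqref{poinc} holds on a hyperplane of $H^1_0(W)$, which proves the first
assertion.

On $[-h,0]$ we have $|x-1|\leq\pi e^\tau+e^{-\tau-h}$, and so
$l=\int_{-h}^2x^{1-n}d\tau=h+O(1)$. Let $f=1$ for $\tau\leq-h$, and
$f(\tau)=l^{-1}\int_\tau^2x^{1-n}$ for $\tau\geq-h$. Then $\E(f)=K_n/l$.
Moreover $\|f\|^2\to1/n!$. Indeed $f\to1$ on $\{\tau\leq-h+\sqrt h\}$, whose
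volume tends to $1/n!$; the volume of $\{-h+\sqrt h\leq\tau\leq-\sqrt h\}$
tends to $0$; and $f\to0$ on the rest. Therefore
$\nu(h)\leq(1+o(1))\,4\pi n/h$.

The normalized first eigenfunction is radial. Write it as $yf+v$, with
$y\in\mathbb R$ and $v(-h)=0$. Since $f'x^{n-1}$ is constant on $(-h,2)$, we
have $\nu(h)=y^2\E(f)+\E(v)$. By \eqref{poinc}, $\|v\|\to0$. Hence $y^2\to n!$
and $\nu(h)\geq(1+o(1))\,4\pi n/h$.
\end{proof}

\section{Insertion of eigenvalues}\label{s:insert}

Let $0<\mu_1<\dots<\mu_r<\mu_*$, and let $I_1,\dots,I_r$ be a partition of
$\{1,\dots,N\}$. Let $J$ be the set, possibly empty, of the pairs $\{i,j\}$,
$i\neq j$, which are contained in one of the $I_k$. We say that a metric
\emph{has the required spectrum} if $\lambda_1,\dots,\lambda_N$ are the
$\mu_k$, each repeated $|I_k|$ times, and if $\lambda_{N+1}>\mu_*$.

\begin{pro}\label{insert}
Let $\omega_t$, $t\in[-1,1]^J$, be a continuous family of K\"ahler forms on
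$X$, flat and independent of $t$ near distinct points $p_1,\dots,p_N$. Suppose
that
\begin{enumerate}
\item $\lambda_1(\omega_t)>\mu_*$ for all $t$;
\item for each pair $\{i,j\}\subset I_k$, the resolvent kernel
$R^t_{\mu_k}(p_i,p_j)$ of $\omega_t$ changes sign in the direction $\{i,j\}$.
\end{enumerate}
Then there is a continuous family of K\"ahler forms
$\omega_{t,\theta}=\omega_t+dd^c\psi_\theta$, $\theta\in[-1,1]^N$, with
$\psi_\theta$ supported arbitrarily close to the $p_i$, one of whose members
has the required spectrum. The same holds for every continuous family of
metrics, with the same parameters, which is close enough to this one in $C^0$.
\end{pro}

The proof occupies the rest of this section.

\subsection{The family of metrics}
Take Euclidean coordinate balls $B_i$ centred at the $p_i$, with a common
radius and disjoint closures, so small that their first Dirichlet eigenvalue
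exceeds $\mu_*$. Fix $\delta\in(0,1)$ such that the intervals
$[(1-\delta)\mu_k,(1+\delta)\mu_k]$ are disjoint. For $\eps>0$ small and
$i\in I_k$, put
\[
h_i=\frac{4\pi n}{\eps\mu_k(1+\delta\theta_i)} .
\]
We define $\omega_{t,\theta}$ by replacing $\omega_t$ on $B_i$ with $\eps$
times the pull-back of $\varpi_{h_i}$ under $z\mapsto z/\sqrt\eps$. Let
$W_i\subset B_i$ be the ball which corresponds to $W$, and $A_i\subset W_i$
the annulus which corresponds to $\{1<\tau<2\}$. The metric is modified only
on the sets $W_i\setminus A_i$.

Let $\phi_i\geq0$ be the normalized first Dirichlet eigenfunction of $W_i$,
extended by $0$, and let $\nu_i$ be its eigenvalue. By Lemma \ref{bubble}, the
second Dirichlet eigenvalue of $W_i$ is at least $c/\eps$, and
\begin{equation}\label{nu}
\nu_i=\mu_k(1+\delta\theta_i)+o(1)\qquad(i\in I_k).
\end{equation}
Here and below, limits are taken as $\eps\to0$, and all the estimates are
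uniform in $(t,\theta)$. We denote by $\sigma_i(u)$ the mean of $u$ on the
fixed sphere $\partial B_i$, and by $\sigma_i^\eps(u)$ its mean on the small
sphere $\partial W_i$.

\subsection{Estimates}
The annulus $B_i'=(B_i\setminus W_i)\cup A_i$ is Euclidean, of real dimension
$2n\geq4$. Hardy's inequality, and Cauchy--Schwarz along the radii, give
\begin{equation}\label{hardy}
\int_{B_i'}\frac{u^2}{|z|^2}\leq C\|u\|_1^2,\qquad
\sigma_i^\eps(u)^2\leq C\eps^{1-n}\|u\|_1^2 .
\end{equation}
In particular $\int_{A_i}u^2\leq C\eps\|u\|_1^2$. Since $\phi_i$ is radial,
Green's formula on $W_i$ reads
\begin{equation}\label{flux}
\E(\phi_i,u)=\nu_i\langle\phi_i,u\rangle-\zeta_i\,\sigma_i^\eps(u),\qquad
0<\zeta_i=\nu_i\int\phi_i\leq C\eps^{n/2}.
\end{equation}
We claim that, if $u\perp\phi_i$, then
\begin{equation}\label{small}
|\E(\phi_i,u)|\leq C\sqrt\eps\,\|u\|_1,\qquad
\int_{W_i}u^2\leq C\eps\|u\|_1^2 .
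\end{equation}
The first inequality follows from \eqref{hardy} and \eqref{flux}. For the
second one, take a function $0\leq\xi\leq1$ on $W_i$, equal to $1$ outside
$A_i$ and to $0$ on $\partial W_i$, with $|\nabla\xi|^2\leq C/\eps$. Then
$\E(\xi u)\leq C\|u\|_1^2$, and
$\langle\xi u,\phi_i\rangle^2=\langle(1-\xi)u,\phi_i\rangle^2\leq\int_{A_i}u^2$.
By the bound on the second eigenvalue,
\[
\|\xi u\|^2\leq\langle\xi u,\phi_i\rangle^2+\frac{\eps}{c}\,\E(\xi u)
\leq C\eps\|u\|_1^2,
\]
and the claim follows.

\subsection{The limit problem}
Let $\HH_0\subset H^1(X)$ be the space of the functions orthogonal to all the
$\phi_i$, and let $\HH_k$ be the space of those orthogonal to the $\phi_i$
with $i\in I_k$. Put $q_k(u,v)=\E(u,v)-\mu_k\langle u,v\rangle$.

Consider a sequence $\eps\to0$, with parameters tending to some $(t,\theta)$,
and functions $u_\eps\in\HH_0$ with $\|u_\eps\|_1$ bounded. A subsequence
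converges on the compact subsets of $X\setminus\{p_1,\dots,p_N\}$, weakly in
$H^1$ and strongly in $L^2$. Points have zero capacity, so the limit $u$
belongs to $H^1(X,\omega_t)$. By \eqref{hardy} and \eqref{small}, no mass
concentrates at the $p_i$. Thus
\begin{equation}\label{compact}
\|u\|=\lim\|u_\eps\|,\qquad \E(u)\leq\liminf\E(u_\eps).
\end{equation}
Note also that the smooth functions which vanish near the $p_i$ are dense in
$H^1(X,\omega_t)$, and that each of them belongs to $\HH_0$ for $\eps$ small.

\begin{lem}\label{limit}
For $\eps$ small enough, the following holds.
\begin{enumerate}
\item[(a)] $\lambda_{N+1}(\omega_{t,\theta})>\mu_*$.
\item[(b)] $\E(v)\geq\mu_*\|v\|^2$ on
$V_i=\{v\in H_0^1(B_i):v\perp\phi_i\}$.
\item[(c)] For each bounded linear form $\sigma$ on $\HH_k$, there is a unique
$T_k\sigma\in\HH_k$ such that $q_k(T_k\sigma,v)=\sigma(v)$ for all
$v\in\HH_k$. The operators $T_k$ are uniformly bounded for the norm
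$\|\ \|_1$.
\item[(d)] For $i\neq j$ in $I_k$, we have
$\sigma_i(T_k\sigma_j)=\kappa^2R^t_{\mu_k}(p_i,p_j)+o(1)$, where $\kappa>0$
depends only on $\mu_k$ and on the radius of the $B_i$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we argue along a sequence as above, which gives the uniformity.

(a) If $\lambda_{N+1}\leq\mu_*$, then $\HH_0$, which has codimension $N$,
contains a plane on which $\E(u)\leq\mu_*\|u\|^2$. By \eqref{compact} the same
is true of $H^1(X,\omega_t)$, contrary to the hypothesis (1).

(b) Otherwise \eqref{compact} gives a nonzero function of $H_0^1(B_i)$ whose
Euclidean Rayleigh quotient is at most $\mu_*$, contrary to the choice of
$B_i$.

(c) As $q_k$ is symmetric, it is enough to exclude a sequence
$u_\eps\in\HH_k$ with $\|u_\eps\|_1=1$ and $q_k(u_\eps,\cdot)\to0$ in the dual
norm. Write
\[
u_\eps=u'_\eps+\sum_{l\notin I_k}y_l\phi_l,\qquad u'_\eps\in\HH_0 .
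\]
Then $\|u'_\eps\|_1$ is bounded, and by \eqref{small}
\begin{equation}\label{other}
q_k(u_\eps,\phi_l)=(\nu_l-\mu_k)\,y_l+O(\sqrt\eps).
\end{equation}
By \eqref{nu} and the choice of $\delta$, this forces $y_l\to0$. A limit $u$
of $u'_\eps$ then solves $\Delta u=\mu_ku$ on $(X,\omega_t)$. Since
$0<\mu_k<\lambda_1(\omega_t)$, we get $u=0$. Hence $\|u_\eps\|\to0$ and
$\E(u_\eps)=q_k(u_\eps,u_\eps)+\mu_k\|u_\eps\|^2\to0$, which is absurd.

(d) The functions $u_\eps=T_k\sigma_j$ are bounded by (c). As
$\sigma_j(\phi_l)=0$, \eqref{other} gives again $y_l\to0$. The limit $u$
solves $(\Delta-\mu_k)u=\sigma_j$, and $\sigma_i(u_\eps)\to\sigma_i(u)$. Now a
solution of $\Delta v=\mu_kv$ near the closed Euclidean ball $\overline B_i$
satisfies $\sigma_i(v)=\kappa\,v(p_i)$. The constant $\kappa$ is positive,
because $\mu_k$ is below the first Dirichlet eigenvalue of the ball. Applying
this in both variables of the resolvent kernel, we obtain
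$\sigma_i(u)=\kappa^2R^t_{\mu_k}(p_i,p_j)$.
\end{proof}

\subsection{Reduction to a matrix}
For $i\in I_k$ put $\tilde\phi_i=\phi_i+\zeta_i\,T_k\sigma_i^\eps$. By
\eqref{flux}, we have $q_k(\tilde\phi_i,v)=0$ for all $v\in\HH_k$. Consider
the symmetric matrix
\begin{equation}\label{schur}
S^k_{ij}=q_k(\tilde\phi_i,\tilde\phi_j)
=(\nu_i-\mu_k)\delta_{ij}-\zeta_i\zeta_j\,\sigma_i^\eps(T_k\sigma_j^\eps),
\qquad i,j\in I_k .
\end{equation}
The $\tilde\phi_i$ span a complement of $\HH_k$. So, if $S^k=0$, they are
$|I_k|$ independent eigenfunctions with eigenvalue $\mu_k$. For fixed $\eps$,
all these objects depend continuously on $(t,\theta)$.

By \eqref{hardy}, \eqref{flux} and Lemma \ref{limit}(c), the last term of
\eqref{schur} is $O(\eps)$. Hence
\begin{equation}\label{diag}
S^k_{ii}=\mu_k\delta\,\theta_i+o(1).
\end{equation}
The other entries tend to $0$, but their sign can be read on the fixed
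spheres.

\begin{lem}\label{mean}
For $\eps$ small there are continuous, nowhere vanishing functions
$\kappa_i(t,\theta)$ such that, for $i\neq j$ in $I_k$,
\[
S^k_{ij}=-\zeta_i\zeta_j\,\kappa_i\kappa_j\,\sigma_i(T_k\sigma_j).
\]
\end{lem}

\begin{proof}
By Lemma \ref{limit}(b), there is a unique $f_i\in H^1(B_i)$ which is
orthogonal to $\phi_i$, equal to $1$ on $\partial B_i$, and such that
$q_k(f_i,v)=0$ for all $v\in V_i$. It is radial. Let $\kappa_i$ be its value
on $\partial W_i$.

Suppose that $u\in\HH_k$ satisfies $q_k(u,v)=0$ for all $v\in V_i$. Then its
spherical mean on $B_i$ has the same property, and so it equals
$\sigma_i(u)f_i$. Thus $\sigma_i^\eps(u)=\kappa_i\sigma_i(u)$. We apply this
to $T_k\sigma_j^\eps$ on $B_i$, and then to $T_k\sigma_i$ on $B_j$. As $T_k$
is symmetric,
\[
\sigma_i^\eps(T_k\sigma_j^\eps)=\kappa_i\,\sigma_i(T_k\sigma_j^\eps)
=\kappa_i\,\sigma_j^\eps(T_k\sigma_i)=\kappa_i\kappa_j\,\sigma_i(T_k\sigma_j).
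\]

Suppose that $\kappa_i=0$. Then the restriction $v$ of $f_i$ to $W_i$,
extended by $0$, belongs to $V_i$ and satisfies $q_k(v,v)=0$. So $v=0$.
Testing the equation with an element of $V_i$ equal to $1$ on $\partial W_i$,
we see that the normal derivative of $f_i$ from the outside of $W_i$ vanishes
too. On $B_i\setminus W_i$ the radial function $f_i$ then solves a linear
second order differential equation with zero Cauchy data. This contradicts
$f_i=1$ on $\partial B_i$.
\end{proof}

\subsection{End of the proof of Proposition \ref{insert}}
Fix $\eps$ small. On the cube $[-1,1]^J\times[-1,1]^N$, the function
$S^k_{ii}$ changes sign in the direction of $\theta_i$, by \eqref{diag}. For
$i\neq j$, the function $S^k_{ij}$ changes sign in the direction $\{i,j\}$, by
Lemma \ref{mean}, Lemma \ref{limit}(d) and the hypothesis (2). So all the
matrices $S^k$ vanish at some point of the cube. There each $\mu_k$ has
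multiplicity at least $|I_k|$. By Lemma \ref{limit}(a), the metric has the
required spectrum.

For a family which is $C^0$-close to $\omega_{t,\theta}$, the forms $q_k$ are
close to the present ones as bounded forms on $H^1(X)$. We keep the same
functions $\phi_i$ and the same spaces $\HH_k$, and we replace $S^k$ by the
Schur complement of the new form for this decomposition. The strict
inequalities on the faces persist, and so does $\lambda_{N+1}>\mu_*$. The same
argument applies. \qed

\section{Proof of Proposition \ref{C}}\label{s:green}

\subsection{Degenerations of $\C^n$}
Let $\Y$ be obtained from $\C^n\times\C$ by a finite sequence of blow-ups,
with smooth compact centres lying over the origin. Let $s:\Y\to\C$ be the
second projection. The fibre $Y_s$ is $\C^n$ for $s\neq0$. We suppose that
$Y_0=\sum_vD_v$ is a reduced divisor with simple normal crossings. We denote
by $D_0$ the strict transform of $\C^n\times\{0\}$. The other components are
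compact.

We start from the K\"ahler form $\omega_E+dd^c|s|^2$, and we use at each
blow-up $\pi$ the following standard fact \cite[\S3.3]{Vo}. Let $\Omega$ be a
K\"ahler form and let $E$ be the exceptional divisor. Then $\mathcal O(E)$ has
a Hermitian metric, for which the canonical section $e_E$ has norm $1$ outside
a given neighbourhood of $E$, and whose curvature $\Theta_E$ makes
$\pi^*\Omega-c\,\Theta_E$ a K\"ahler form for all small $c>0$. We call $c$ the
\emph{size} of the blow-up. Off $E$ we have $-\Theta_E=dd^c\log\|e_E\|^2$. So,
for small $s\neq0$, the resulting form $\Omega$ on $\Y$ restricts on $Y_s$ to
$\omega_E+dd^c\psi$, with $\psi$ supported in the unit ball. This remains true
if Lemma \ref{flat} is applied along the way at points over the origin.

We give the edges of the dual graph of $Y_0$ the weights
\[
w_{vv'}=\int_{D_v\cap D_{v'}}\Omega^{n-1}\qquad(v\neq v').
\]
The graph is connected, so the quadratic form
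\[
Q(y)=\sum_{\{v,v'\}}w_{vv'}(y_v-y_{v'})^2
\]
is positive definite on the vectors with $y_0=0$. We identify it with its
matrix, indexed by the $v\neq0$.

\subsection{The Green function of the fibres}
Let $\Omega_t$ be a continuous family of such forms, with $t$ in a cube. Let
$v_1,v_2$ be distinct and nonzero. For $i=1,2$, choose a point of $D_{v_i}$
which lies on no other component, and coordinates $(z,s)$ centred there. We
suppose that, in these coordinates, $\Omega_t$ has constant coefficients
independent of $t$. Let $q_i(s)\in Y_s$ be the point $z=0$. Let $G_{t,s}$ be
the Green function of $(Y_s,\Omega_t)$, and put $L=-\log|s|^2$.

\begin{lem}\label{graph}
Uniformly in $t$,
\[
\lim_{s\to0}\frac{K_n}{L}\,G_{t,s}\big(q_1(s),q_2(s)\big)=Q_t^{-1}(v_1,v_2).
\]
\end{lem}

For families of curves, asymptotics of this kind are known, see \cite{HJ}. The
scale $1/L$ is also that of the small eigenvalues of a degeneration, as shown
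by Dai and Yoshikawa \cite{DY} for curves and by Cao \cite{Cao} in every
dimension. We need the exact coefficient, and we give a direct proof.

\begin{proof}
We argue along a sequence $s\to0$ for which $t$ converges, and we extract
subsequences freely. Let $\nu$ be a fixed smooth radial probability density on
a small flat ball of $Y_s$ centred at $q_2(s)$. Let $u>0$ be the solution of
$\Delta u=\nu$ which tends to $0$ at infinity. By the mean value property,
$u=G_{t,s}(\cdot,q_2(s))$ outside this ball. The maximum $M$ of $u$ is
attained on the support of $\nu$.

We first observe that the volume of $Y_s$ does not concentrate near the
singular set of $Y_0$. In a polydisc where $s=z_0\cdots z_p$, $p\geq1$, the
Euclidean volume of a piece of $Y_s$ is the sum of the volumes, with
multiplicity, of its projections on the coordinate hyperplanes. The projection
which omits $z_j$ is injective if $j\leq p$, and has an image of measure zero
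otherwise. So the volume of $Y_s$ in the polydisc is bounded, and the part
where $|z_0|,|z_1|<\delta$ has volume $O(\delta^2)$, uniformly in $s$.

For $v\neq0$, choose a Hermitian metric on $\mathcal O(D_v)$ for which the
canonical section $e_v$ has norm $1$ outside a compact set. Let $\Theta_v$ be
its curvature. The function $f_v=-\log\|e_v\|^2$ is smooth and compactly
supported on $Y_s$, where $dd^cf_v=\Theta_v$. On the support of $\nu$ it
equals $L\delta_{vv_2}+O(1)$. By \eqref{ident},
\begin{equation}\label{green}
L\delta_{vv_2}+O(1)=\int_{Y_s}f_v\,\Delta u\,\dvol
=-K_n\int_{Y_s}u\,\Theta_v\wedge\Omega_t^{n-1}.
\end{equation}
With $v=v_2$ this gives $L\leq CM$, and so $M\to\infty$.

The function $u/M$ takes its values in $[0,1]$. Its Laplacian tends uniformly
to $0$, and its energy $M^{-2}\int u\nu$ is at most $1/M$. Let $D_v^\circ$ be
the complement in $D_v$ of the other components. It is connected, and $s$ is a
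coordinate near each of its points. By interior elliptic estimates, $u/M$
converges locally uniformly near $D_v^\circ$ to a constant $y_v$. We have
$y_{v_2}=1$. By the maximum principle $u/M\leq|z|^{2-2n}$ outside the unit
ball, and so $y_0=0$.

Divide \eqref{green} by $M$. By the observation on volumes we may pass to the
limit:
\[
\Big(\lim\frac LM\Big)\delta_{vv_2}
=-K_n\sum_{v'\neq0}y_{v'}\int_{D_{v'}}\Theta_v\wedge\Omega_t^{n-1}.
\]
The last integral equals $w_{vv'}$ if $v'\neq v$. If $v'=v$, it equals
$-\sum_{v''\neq v}w_{vv''}$, because the divisor $Y_0$ is principal. So the
right-hand side is $K_n(Q_ty)_v$. As $y\neq0$, the limit of $L/M$ is not zero,
and $K_n\,u(q_1(s))/L$ tends to $Q_t^{-1}(v_1,v_2)$.
\end{proof}

\subsection{A configuration of lines}
We now choose $\Y$, in three steps.

(i) Blow up the origin, with a size $\beta$. The new component $P$ is a
projective space $\PP^n$, which meets $D_0$ along its hyperplane at infinity.

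(ii) In the affine part of $P$ choose points $x_1,\dots,x_m$, no three of them
collinear, such that no two of the lines $\ell_{ij}=(x_ix_j)$ are parallel.
Let $S$ be the finite set made of the $x_i$ and of all the intersection points
of these lines. Blow up each $x\in S$, with a size $b$, and call $E_x$ the new
component. We take $b$ so small that
\begin{equation}\label{ratio}
\varrho=(b/\beta)^{n-1}\leq\frac1{12m^2}.
\end{equation}
In each $E_{x_i}$ choose a point outside $P$ and coordinates $(z,s)$ centred
there. By Lemma \ref{flat} we make the coefficients of the K\"ahler form
constant near this point. This defines the points $q_i(s)$.

(iii) The strict transforms of the lines are now disjoint smooth curves of
$P$. Let $N_\ell$ be the set made of $0$ and of the $x\in S\cap\ell$. The
curve $\ell$ meets, once and transversally, each of the components $D_0$ and
$E_x$ indexed by $N_\ell$, and it meets no other component except $P$. Blow it
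up, with a size $c_\ell$, and call $F_\ell$ the new component. The forms
$\Theta_{F_\ell}$ are chosen with disjoint supports, away from the points
$q_i(0)$.

At each step the centre lies in a single component, apart from transversal
intersections, and it is a coordinate subspace in a chart where $s=z_0$ or
$s=z_0z_1$. So $Y_0$ remains reduced, with simple normal crossings.

Let us compute the weights. After step (ii), $P$ is joined to $D_0$ with
weight $\beta^{n-1}$ and to each $E_x$ with weight $b^{n-1}$. Put
$\gamma_\ell=c_\ell^{n-1}$. For $v\in N_\ell$, the component $F_\ell$ meets
the component $v$ along a fibre $\PP^{n-1}$, which has weight $\gamma_\ell$.
The intersection of $P$ with the component $v$ is blown up at one point, so
its weight decreases by $\gamma_\ell$. Finally $P\cap F_\ell$ is the
projectivized normal bundle of the curve in $P$. Its weight is
\[
w_\ell=(n-1)\,d_\ell\,c_\ell^{n-2}+k_\ell\,c_\ell^{n-1},
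\]
where $d_\ell>0$ is the area of the curve after step (ii) and $k_\ell$ is an
integer. Put $\xi_v=y_v-y_P$, and write $\xi_\ell$ for the vertex $F_\ell$. We
obtain
\begin{multline*}
Q=\beta^{n-1}\xi_0^2+b^{n-1}\sum_{x\in S}\xi_x^2\\
+\sum_\ell\Big(w_\ell\,\xi_\ell^2
+\gamma_\ell\sum_{v\in N_\ell}\big((\xi_v-\xi_\ell)^2-\xi_v^2\big)\Big).
\end{multline*}

\subsection{Calculation on the graph}
The entries of $Q^{-1}$ between the vertices $E_x$ do not change if we
minimize $Q$ with respect to the variables $\xi_\ell$. The minimum is
\[
Q'=\beta^{n-1}\xi_0^2+b^{n-1}\sum_{x\in S}\xi_x^2
-\sum_\ell\eta_\ell\Big(\sum_{v\in N_\ell}\xi_v\Big)^2,
\]
where
\[
\eta_\ell=\frac{\gamma_\ell^2}{w_\ell+|N_\ell|\gamma_\ell}
=\frac{c_\ell^n}{(n-1)d_\ell+(k_\ell+|N_\ell|)\,c_\ell}.
\]
For small $c_\ell$ this is an increasing function of $c_\ell$, which vanishes
at $0$. So we can use the $\eta_\ell$ as parameters. For $\eta>0$ small and
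$t\in[-1,1]^J$, we define $\Omega_t$ by
\[
\eta_{\ell_{ij}}=\eta\,(2+t_{ij}).
\]

As $y_0=0$, we have $y_{x_i}=\xi_{x_i}-\xi_0$. When all the $\eta_\ell$ are
zero, the vector dual to this linear form for $Q'$ has the components
$\xi_{x_i}=b^{1-n}$ and $\xi_0=-\beta^{1-n}$, the others being zero. The sum
of its components over $N_\ell$ is $b^{1-n}(\mathbf 1_\ell(x_i)-\varrho)$.
Expanding the inverse of $Q'$ to first order, we find for $i\neq j$
\begin{multline*}
Q_t^{-1}(x_i,x_j)=\beta^{1-n}\\
+b^{2-2n}\sum_\ell\eta_\ell\,
\big(\mathbf 1_\ell(x_i)-\varrho\big)\big(\mathbf 1_\ell(x_j)-\varrho\big)
+O(\eta^2).
\end{multline*}
Only the line $\ell_{ij}$ contains both $x_i$ and $x_j$. So the sum differs
from $\eta(2+t_{ij})$ by at most $3m^2\varrho\,\eta$, which is at most
$\eta/4$ by \eqref{ratio}. Put $g'=\beta^{1-n}+2\eta\,b^{2-2n}$. For $\eta$
small enough,
\[
\big|Q_t^{-1}(x_i,x_j)-g'-\eta\,b^{2-2n}\,t_{ij}\big|
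\leq\tfrac12\,\eta\,b^{2-2n}.
\]
Hence $Q_t^{-1}(x_i,x_j)-g'$ changes sign in the direction $\{i,j\}$.

Fix such an $\eta$, and then $s\neq0$ small. By Lemma \ref{graph}, the forms
$\omega_t=\Omega_t|_{Y_s}$, the points $q_i=q_i(s)$ and the number
$g=Lg'/K_n$ satisfy Proposition \ref{C}. \qed

\section{Proof of the theorems}\label{s:end}

\subsection{Proof of Theorem \ref{B}}
Choose $\omega\in\alpha$ and $\mu_*$ with $a_N<\mu_*<\lambda_1(\omega)$. By
Lemma \ref{flat}, and because $\lambda_1$ is continuous for the $C^0$
topology, we may suppose that $\omega$ is flat near $N$ points. We apply
Proposition \ref{insert} with $I_k=\{k\}$. The set $J$ is empty, and so is the
hypothesis (2). \qed

\subsection{Proof of Theorem \ref{A}}
By Lemma \ref{flat} we may suppose that $U$ contains $N$ disjoint Euclidean
coordinate balls, of a common radius $r_0$. Let $V$ be the volume of $X$,
which depends only on the class. For $2\leq m\leq N$, fix data
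$g_m,q_i^m,\psi_t^m$ given by Proposition \ref{C}, with Green functions
$G_t^m$.

Let $\mu_1<\dots<\mu_r\leq c_0$ be the distinct values of the list. Put
$I_k=\{i:a_i=\mu_k\}$ and $m_k=|I_k|$, and define $J$ as in Section
\ref{s:insert}. We use the $k$-th ball for the value $\mu_k$. If $m_k=1$, we
leave this ball unchanged and take its centre as the point $p_i$, $i\in I_k$.
If $m_k\geq2$, we define $\rho_k$ by
\begin{equation}\label{rho}
\rho_k^{2n-2}=g_{m_k}\,\mu_kV .
\end{equation}
For $c_0$ small we have $\rho_k<r_0/2$. We then add to $\omega_0$, on the
ball, the form
\[
dd^c\big(\rho_k^2\,\psi^{m_k}_{t^k}(z/\rho_k)\big),
\]
where $t^k$ is the part of $t\in[-1,1]^J$ indexed by the pairs of $I_k$. The
points $p_i$, $i\in I_k$, are the images of $q_1^{m_k},\dots,q_{m_k}^{m_k}$
under the dilation by $\rho_k$. We obtain a continuous family $\omega_t$ on
$X$, flat and independent of $t$ near the $p_i$. We must verify the two
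hypotheses of Proposition \ref{insert}, with a constant $c_0$ which does not
depend on the list.

We have used only finitely many compact families, and dilations. So
$C^{-1}\omega_0\leq\omega_t\leq C\omega_0$, with $C$ independent of $t$ and of
the list. In particular $\lambda_1(\omega_t)\geq c_1>0$. We require
$c_0\leq c_1/4$ and take $\mu_*=2c_0$, so that the hypothesis (1) holds.

The heat kernels of uniformly equivalent metrics satisfy a uniform Gaussian
bound \cite{SC}:
\[
H_T(x,y)\leq CT^{-n}e^{-d(x,y)^2/CT}\qquad(0<T\leq1).
\]
With the spectral gap, this gives $|H_T-V^{-1}|\leq Ce^{-c_1T}$ for $T\geq1$.
Hence, for $0<\mu\leq c_0$, the kernel
\[
\widehat R_\mu=R^t_\mu+\frac1{\mu V}
=\int_0^\infty e^{\mu T}\Big(H_T-\frac1V\Big)\,dT
\]
satisfies $|\widehat R_\mu(x,y)|\leq C\,d(x,y)^{2-2n}$, with a uniform
constant.

Let $m=m_k\geq2$, and write $\rho=\rho_k$, $\mu=\mu_k$, $q_j=q_j^m$. We
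identify $I_k$ with $\{1,\dots,m\}$. In the coordinates of the $k$-th ball,
consider
\[
u(z)=\rho^{2n-2}\,\widehat R_\mu(\rho z,\rho q_j),\qquad|z|<r_0/\rho .
\]
For the metric $\omega_E+dd^c\psi^m_{t^k}$, this function satisfies
\[
(\Delta-\mu\rho^2)\,u=\delta_{q_j}-\rho^{2n}/V,\qquad
|u(z)|\leq C|z-q_j|^{2-2n}.
\]
Take any sequence of lists and of parameters with $c_0\to0$, along which $m$
is fixed and $t^k$ converges. Then $\rho\to0$. By elliptic estimates, a
subsequence of the functions $u$ converges locally uniformly on
$\C^n\setminus\{q_j\}$, and in $L^1_{\mathrm{loc}}$. The limit is a
fundamental solution of the limit metric which tends to $0$ at infinity. By
the maximum principle it is the Green function. In view of \eqref{rho}, we
have proved that, for $i\neq j$,
\[
\rho_k^{2n-2}\,R^t_{\mu_k}(p_i,p_j)=G^m_{t^k}(q_i,q_j)-g_m+o(1)
\]
as $c_0\to0$, uniformly in $t$ and in the list.

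By Proposition \ref{C} and the compactness of the faces, the hypothesis (2)
holds once $c_0$ is small enough. Proposition \ref{insert} gives the required
metric, and all the potentials which we have added are supported in $U$. \qed

\subsection{Proof of Corollary \ref{E}}
A K\"ahler form $\omega\in c_1(\mathcal L)$ is the curvature of a Hermitian
metric on $\mathcal L$, unique up to a constant factor. An $L^2$-orthonormal
basis of $H^0(X,\mathcal L^d)$ defines, for $d$ large, an embedding $\Phi_d$.
The form $d^{-1}\Phi_d^*\omega_{FS}$ depends only on $\omega$, and
continuously. By Tian's theorem \cite{Ti} it converges to $\omega$ in $C^0$ as
$d\to\infty$, and the convergence is uniform on compact families \cite{DLM}.

We apply this to the family $\omega_{t,\theta}$ which Proposition \ref{insert}
produces in the proofs above. By the last assertion of that proposition, for
each large $d$ one of the forms $d^{-1}\Phi_d^*\omega_{FS}$ has the required
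spectrum. \qed

\end{document}
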